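\documentclass[11pt,hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[textwidth=470pt,textheight=650pt,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,\,#2\rangle}
\newcommand{\LL}{{L^2\cap L^\infty}}

\title{A short proof of the two-point function asymptotics\\ in high-dimensional continuum percolation}
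\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dickson and Liu showed that the critical connection probability of the random connection model on $\Rd$ is, for large $d$, asymptotic to the Green function of a Brownian motion. We give a short proof of their theorem. Starting from the convergent lace expansion, we prove two linear inequalities, one bounding the two-point function by the lace function and one in the opposite direction, and we combine them once. There is no induction on moments, and the required deconvolution estimate is proved from scratch.
\end{abstract}

\section{Introduction and results}

In the random connection model, each pair $x,y$ of points of a Poisson process on $\Rd$ is joined by an edge with probability $\varphi(x-y)$, independently of all other pairs. When $d\ge2$, an infinite cluster appears as the intensity crosses a value $\lambda_c\in(0,\infty)$ \cite{Penr91}. Above six dimensions this transition should be of mean-field type. For large $d$, Heydenreich, van der Hofstad, Last and Matzke \cite{HHLM} constructed a convergent lace expansion and deduced the infrared bound and the triangle condition. These results concern integrals of the two-point function. The corresponding pointwise statement is that
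\begin{equation}\label{eq:eta}
\mathbb P_{\lambda_c}(0\leftrightarrow x)\approx \frac1{\abs x^{d-2}}\qquad(\abs x\to\infty),
\end{equation}
that is, the critical exponent $\eta$ vanishes. It was proved, as an asymptotic formula, by Dickson and Liu \cite{DL}. Our purpose is to give a simpler proof of their theorem.

For bond percolation on $\Zd$, the asymptotic formula is due to Hara, van der Hofstad and Slade \cite{HHS03} for spread-out models and to Hara \cite{Hara08} for the nearest-neighbour model; see \cite{FH17} for $d\ge11$. It is the standard hypothesis for finer results such as arm exponents \cite{KN11} and scaling limits \cite{BH26}. The Fourier analysis in these proofs was simplified by Liu and Slade \cite{LS24}, whose method was carried over to $\Rd$ by Liu \cite{Liu}. There are now also approaches to pointwise estimates that avoid the lace expansion \cite{DP,DMPS,BR26}. They concern lattice models, and for percolation they require either a spread-out parameter or an initial estimate close to the critical point.

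The proof in \cite{DL}, to our knowledge the only one for the present model, has three parts. The first is an $L^p$ estimate for lace expansion diagrams in which two lines carry powers of $\abs x$, proved by going through the possible positions of the two lines. The second is an induction, modelled on \cite{Hara08}, that gains two moments of the lace function $\Pi$ at each step. The third is the deconvolution theorem of \cite{Liu}.

We put a weight on one line only. This gains no moments, but none need to be gained. After the weighted line is bounded by its supremum, the rest of the diagram is a fixed square-integrable function that vanishes at infinity. The tail of this function is a small parameter, which lets us bound $\sup_x\abs x^{d-2}\,\mathbb P_{\lambda_c}(0\leftrightarrow x)$ by a constant plus half of itself. For this we need a deconvolution estimate whose error is linear in the tail of $\Pi$ and which presupposes no moment beyond the second. That estimate has a short direct proof, and it gives the asymptotic formula as well. Besides textbook analysis, we use only the results of \cite{HHLM} listed in Theorem~\ref{thm:HHLM}, which are also the starting point of \cite{DL}.

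Several ingredients are borrowed. Extracting long lines from a diagram in the sup norm is a technique of \cite{Hara08}, also used in \cite{DL}, and estimating the segments of a diagram in pairs follows \cite{DH22}. Derivatives of Fourier transforms are estimated with the H\"older and Hausdorff--Young inequalities as in \cite{LS24,Liu}, and we keep the bounds linear in the highest derivative as in Moser's composition inequality \cite{Mose66}. The removal of long steps is classical for heavy-tailed random walks \cite{Naga79}. The use of bounded weights followed by absorption is familiar from Agmon's decay estimates \cite{Agmo82}.

\medskip\noindent
{\bf Notation.}
The minimum of $a$ and $b$ is $a\wedge b$, and $a_+=\max\{a,0\}$. The letter $C$ stands for absolute constants, which may change from line to line but do not depend on $d$. Constants implicit in $\lesssim$ may depend on $d$ and $\varphi$ (on $d$ and $J$ in Section~\ref{sec:deconv}), and on nothing else. The norm $\norm f_\infty$ is the supremum of $\abs f$ over all points, and $\norm f_\LL=\norm f_2+\norm f_\infty$. We denote by $\delta$ the unit mass at the origin, by $f^{*n}$ the $n$-fold convolution, and by $\hat f(k)=\int f(x)e^{ik\cdot x}\dd x$ the Fourier transform. Finally,
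\begin{equation}
\Vcal=\bigl\{f:\Rd\to\R \;:\; \norm f_\LL<\infty \text{ and } f(x)\to0\text{ as }\abs x\to\infty\bigr\}.
\end{equation}
By Minkowski's inequality and dominated convergence, $\Vcal$ is closed under convolution with finite measures.

\subsection{The model and main result}

Fix a measurable $\varphi:\Rd\to[0,1]$ with $\varphi(-x)=\varphi(x)$ and $\int\varphi=1$. Add two vertices, at $0$ and $x$, to a Poisson process of intensity $\lambda$, and join each pair of vertices $y,z$ independently with probability $\varphi(y-z)$. The two-point function $\tau_\lambda(x)$ is the probability that the two added vertices lie in the same component. We work at the critical intensity and abbreviate $\tau=\tau_{\lambda_c}$. One function $\varphi$ is given in each dimension, subject to the following conditions.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The function $\abs x^{d-2}\varphi(x)$ belongs to $\Vcal$.
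\item For some $K_\varphi>0$ that does not depend on $d$, we have $1-\hat\varphi(k)\ge K_\varphi(\abs k^2\wedge1)$ for all $k\in\Rd$.
\item For some $\varepsilon_d\ge0$ smaller than the radius of the ball of unit volume in $\Rd$,
\[
\norm{\varphi^{*3}}_\infty+\sup_{\abs x\ge\varepsilon_d}\varphi^{*2}(x)\to0\qquad(d\to\infty).
\]
\end{enumerate}
\end{assumption}

Parts (ii) and (iii) are those of \cite[Assumption~1.1]{DL}, and part (i) retains only some of the moment conditions imposed there. For $d>8$, part (i) and the Cauchy--Schwarz inequality give $\abs x^2\varphi(x)\in L^1$, so hypothesis (H1) of \cite{HHLM} holds. The standard Gaussian density and the indicator of the ball of unit volume are examples.

For a positive-definite matrix $\Sigma$, let
\begin{equation}\label{eq:green}
G_\Sigma(x)=\frac{a_d}{\sqrt{\det\Sigma}}\,\frac1{(x\cdot\Sigma^{-1}x)^{(d-2)/2}},
\qquad a_d=\frac{\Gamma(\frac{d-2}2)}{2\pi^{d/2}}.
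\end{equation}
This is the integral over $t>0$ of the centred Gaussian density with covariance $t\Sigma$, so its Fourier transform is $2/(k\cdot\Sigma k)$.

\begin{theorem}[Dickson and Liu \cite{DL}]\label{thm:main}
Under Assumption~\ref{ass}, there is a $d_0\ge8$ such that for every $d>d_0$,
\begin{equation}\label{eq:main}
\tau_{\lambda_c}(x)\sim\frac1{\lambda_c}\,G_\Sigma(x)\qquad(\abs x\to\infty),
\end{equation}
where $\Sigma$ is the positive-definite matrix defined in \eqref{eq:Sigma}. It is diagonal in a suitable orthonormal basis, and in the standard basis if $\varphi$ is even in each coordinate.
\end{theorem}

\begin{remark}\label{rem:diag}
In \cite{DL} the matrix is said to be diagonal, with no mention of a basis. The qualification above cannot be dropped. If $\abs{\det A}=1$, then replacing $\varphi$ by $\varphi\circ A^{-1}$ preserves $\lambda_c$ and turns $\tau$ into $\tau\circ A^{-1}$. Since \eqref{eq:main} determines $\Sigma$, it turns $\Sigma$ into $A\Sigma A^{\mathsf T}$. Taking $A$ to be a coordinate reflection shows that $\Sigma$ is diagonal when $\varphi$ is even in each coordinate. Likewise, $\Sigma$ is a multiple of the identity when $\varphi$ is the standard Gaussian density. The image of this density under the shear $Ax=(x_1+x_2,x_2,\dots,x_d)$ satisfies all the hypotheses of \cite{DL}, and its matrix is a multiple of $AA^{\mathsf T}$, which is not diagonal. Whenever \eqref{eq:Sigma} is diagonal, it is the matrix given in \cite{DL}.
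\end{remark}

As in \cite{DL}, the threshold $d_0$ is not explicit. We use $d>8$ for the local square-integrability of $\abs k^{-4}$, and large $d$ to make the triangle diagram small. We make no attempt to be economical with constants, and we do not discuss the lattice model.

\subsection{Strategy of proof}

For large $d$, the lace expansion supplies a function $\Pi$ such that
\begin{equation}\label{eq:OZ}
G=J+J*G,\qquad\text{where}\quad G=\lambda_c\tau,\quad J=\lambda_c(\varphi+\Pi).
\end{equation}
The matrix in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:Sigma}
\Sigma_{ij}=\int_\Rd x_ix_jJ(x)\dd x.
\end{equation}
The first lemma collects some quick consequences of \cite{HHLM}.

\begin{lemma}\label{lem:base}
For large $d$, the functions $\tau$ and $\tau*\tau$ belong to $\Vcal$, the function $J$ is even, and for some $K_{\rm IR}>0$,
\begin{equation}\label{eq:J}
J\in L^1\cap L^\infty,\qquad \abs x^2J(x)\in L^1,\qquad \hat J(0)=1,\qquad 1-\hat J(k)\ge K_{\rm IR}(\abs k^2\wedge1).
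\end{equation}
\end{lemma}

Our first inequality is purely analytic. It compares $G$ with $G_\Sigma$ at distance $R$, in terms of
\begin{equation}
\Ecal(R)=\Bigl\lVert\Bigl(1\wedge\frac{\abs y}R\Bigr)^{d-1}J(y)\Bigr\rVert_\LL .
\end{equation}

\begin{proposition}\label{prop:deconv}
Let $d>8$, let $J$ be any real even function satisfying \eqref{eq:J}, and let $G\in L^2$ satisfy $G=J+J*G$ pointwise. Then the matrix \eqref{eq:Sigma} is positive definite, and there is a $K<\infty$ such that
\begin{equation}\label{eq:deconv}
\abs{G(x)-G_\Sigma(x)}\le K\Ecal(\abs x)+o(\abs x^{-(d-2)})\qquad(\abs x\to\infty).
\end{equation}
\end{proposition}

The second inequality bounds $\Pi$ in terms of $\tau$. We do not yet know that $\abs x^{d-2}\tau(x)$ is bounded, so for $N\ge1$ we set
\begin{equation}
\omega_N(x)=(\abs x\wedge N)^{d-2},\qquad M_N=1+\norm{\omega_N\tau}_\infty .
\end{equation}
Each $M_N$ is finite, because $\tau\le1$.

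\begin{proposition}\label{prop:diagram}
For large $d$, there is a function $F\in\Vcal$ such that
\begin{equation}\label{eq:diagram}
\omega_N(x)\abs{\Pi(x)}\le M_NF(x)\qquad(x\in\Rd,\ N\ge1).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:base}, Proposition~\ref{prop:deconv} applies to \eqref{eq:OZ}. Since $(\abs x\wedge N)(1\wedge\abs y/\abs x)\le\abs y\wedge N$, we have
\[
\omega_N(x)\,\Ecal(\abs x)\le\norm{\omega_NJ}_\LL\lesssim1+\norm{\omega_N\Pi}_\LL,
\]
where Assumption~\ref{ass}(i) bounds the contribution of $\varphi$. We use \eqref{eq:deconv} outside a fixed ball and $\tau\le1$ inside it, and then we use \eqref{eq:diagram} for $\abs x>r$. With $K'$ independent of $N$ and $r$, this gives
\begin{equation}
M_N\le K'\bigl(1+\norm{\omega_N\Pi}_\LL\bigr)
\le K'\Bigl(1+r^{d-2}\norm\Pi_\LL+M_N\norm{F\one_{\{\abs x>r\}}}_\LL\Bigr).
\end{equation}
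As $F\in\Vcal$, we can fix $r$ so that $K'\norm{F\one_{\{\abs x>r\}}}_\LL\le\frac12$. The last term is then absorbed into the left-hand side, and so $\sup_NM_N<\infty$.

Letting $N\to\infty$ in \eqref{eq:diagram}, we find that $\abs y^{d-2}\Pi(y)$ is in $\Vcal$, and hence so is $\abs y^{d-2}J(y)$. Therefore
\[
R^{d-2}\Ecal(R)\le\Bigl\lVert\Bigl(1\wedge\frac{\abs y}R\Bigr)\abs y^{d-2}J(y)\Bigr\rVert_\LL\to0\qquad(R\to\infty),
\]
and \eqref{eq:deconv} becomes \eqref{eq:main}. The last assertion of the theorem follows from the symmetry of $\Sigma$ and Remark~\ref{rem:diag}.
\end{proof}

\subsection{Organisation}

Section~\ref{sec:lace} states what we take from \cite{HHLM} and deduces Lemma~\ref{lem:base}. Propositions~\ref{prop:deconv} and~\ref{prop:diagram} are proved in Sections~\ref{sec:deconv} and~\ref{sec:diagram}, which can be read in either order.

\section{Diagrammatic estimates}\label{sec:lace}

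\subsection{Diagrams}

Let $\tau^\circ=\delta+\tau$ and $\zeta=\varphi+\tau\cdot(\tau*\tau)$. The usual bound on $\Pi$ is built from an initial, a middle and a final segment:
\begin{align}
\psi_0(w,u)&=\tau(w)\tau(u)\tau(u-w)+\delta(w)\zeta(u),\label{eq:psi0}\\[1ex]
\psi(w,u;r,s)&=\iint\tau(z-r)\tau^\circ(t-s)\,\tau(z-t)\,\tau(u-z)\tau(w-t)\,\tau(u-w)\dd z\dd t\nonumber\\
&\quad+\iint\tau(z-r)\tau^\circ(w-s)\,\tau^\circ(t-w)\tau(t-z)\tau(u-t)\tau(u-z)\dd z\dd t\nonumber\\
&\quad+\tau(u-r)\tau^\circ(w-s)\,\tau(u-w),\label{eq:psi}\\[1ex]
\psi_{\rm end}(x;r,s)&=\iint\tau(z-r)\tau^\circ(t-s)\,\tau(z-t)\,\tau(x-z)\tau(x-t)\dd z\dd t+\tau(x-r)\tau(x-s).\label{eq:psiend}
\end{align}
We call each factor a \emph{line}. A factor $\delta$ identifies the two ends of its line.

\begin{theorem}[\cite{HHLM}]\label{thm:HHLM}
Under Assumption~\ref{ass}, the following hold for all large $d$.
\begin{enumerate}[label=(\roman*)]
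\item $1\le\lambda_c\le2$, and the triangle $\triangle=\norm{\tau^{*3}}_\infty$ tends to $0$ as $d\to\infty$.
\item $\varphi\le\tau\le\varphi+\lambda_c\,\varphi*\tau$.
\item There is an even function $\Pi\in L^1\cap L^\infty$ for which \eqref{eq:OZ} holds pointwise, $\hat J(0)=1$, and
\begin{equation}\label{eq:cos}
\int_\Rd(1-\cos(k\cdot x))\abs{\Pi(x)}\dd x\le\tfrac12(1-\hat\varphi(k))\qquad(k\in\Rd).
\end{equation}
\item $\abs\Pi\le2(\varphi*\tau)^2+\sum_{n\ge1}C^n\Psi_n$, where
\[
\Psi_n(x)=\int\psi_0(w_0,u_0)\Bigl(\prod_{i=1}^{n-1}\psi(w_i,u_i;w_{i-1},u_{i-1})\Bigr)\psi_{\rm end}(x;w_{n-1},u_{n-1})\prod_{i=0}^{n-1}\mathrm dw_i\dd u_i .
\]
\end{enumerate}
\end{theorem}

We number the results of \cite{HHLM} as in the version cited by \cite{DL}. Part (i) is in Theorems~1.2 and~1.3. The upper bound in (ii) is Observation~4.3, and the lower bound is trivial. Part (iii) is in Corollaries~5.3 and~6.1 and the proof of Theorem~1.2; the constant in \eqref{eq:cos} in fact tends to $0$. Part (iv) is (4.3) together with Proposition~7.2, written with the interior vertices integrated out as in \cite[Section~4.1]{DL}. Each segment there carries a bounded number of factors $\lambda^{\pm1}$, which we have absorbed into $C^n$. Bounds stated for $\lambda<\lambda_c$ pass to $\lambda_c$ by Fatou's lemma and $\tau_\lambda\le\tau$, since the subcritical lace function converges pointwise to $\Pi$ by Corollary~6.1.

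From now on $d>8$ is large enough that Theorem~\ref{thm:HHLM} holds and $\triangle\le1$.

\subsection{Proof of Lemma~\ref{lem:base}}

\begin{proof}
By $\hat J(0)=1$ and \eqref{eq:cos},
\[
1-\hat J(k)=\lambda_c\int_\Rd(1-\cos(k\cdot x))(\varphi(x)+\Pi(x))\dd x\ge\tfrac12(1-\hat\varphi(k)),
\]
and Assumption~\ref{ass}(ii) gives the lower bound in \eqref{eq:J}. If we divide \eqref{eq:cos} by $\abs k^2$ and let $k\to0$ along each axis, Fatou's lemma gives $\abs x^2\Pi(x)\in L^1$. This proves \eqref{eq:J}.

By Theorem~\ref{thm:HHLM}(ii),
\begin{equation}\label{eq:bubble}
\tau*\tau\le\varphi*\tau+2\tau^{*3}\le3.
\end{equation}
In particular, $\norm\tau_2^2=(\tau*\tau)(0)$ is finite. A convolution of two $L^2$ functions vanishes at infinity. This applies to $\tau*\tau$ and $\varphi*\tau$, and so $\tau\le\varphi+2\varphi*\tau$ also vanishes at infinity. Finally, $\lambda_c\hat\tau=\hat J/(1-\hat J)$ is in $L^4$ by \eqref{eq:J} and $d>8$, which means that $\tau*\tau\in L^2$.
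\end{proof}

\section{Proof of Proposition~\ref{prop:deconv}}\label{sec:deconv}

Write $x=Rv$ with $\abs v=1$, and put $\kappa=\abs k\wedge1$. The $L^2$ Fourier transform of $G$ is $\hat J/(1-\hat J)$. Iterating $G=J+J*G$, and applying Fourier inversion to the continuous function $J^{*d}*G$, we obtain
\begin{equation}\label{eq:rep}
G(x)=\sum_{i=1}^dJ^{*i}(x)+\int_\Rd\Phi(\hat J(k))e^{-ik\cdot x}\frac{\mathrm dk}{(2\pi)^d},
\qquad \Phi(z)=\frac{z^{d+1}}{1-z}.
\end{equation}
The power $d+1$ is chosen so that a factor $z^2$ survives $d-1$ differentiations:
\begin{equation}\label{eq:Phi}
\abs{\Phi^{(i)}(z)}\lesssim\frac{z^2}{(1-z)^{i+1}}\qquad(0\le i\le d-1,\ -\norm J_1\le z<1).
\end{equation}
Fix a smooth even $\chi:\Rd\to[0,1]$ that equals $1$ for $\abs k\le1$ and $0$ for $\abs k\ge2$. For $L\ge2$, we split the integral in \eqref{eq:rep} as $H_{\rm low}(x)+H_{\rm high}(x)$ by inserting the factors $\chi(Rk/L)$ and $1-\chi(Rk/L)$.

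\begin{lemma}\label{lem:low}
The matrix $\Sigma$ is positive definite, and
\[
\lim_{L\to\infty}\limsup_{\abs x\to\infty}\;\abs x^{d-2}\abs{H_{\rm low}(x)-G_\Sigma(x)}=0.
\]
\end{lemma}

\begin{lemma}\label{lem:high}
For each $L\ge2$ and all large $R$, with a constant independent of $L$,
\[
\abs{H_{\rm high}(x)}\lesssim L^{-1}R^{-(d-2)}+\Ecal(R).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:deconv}]
If $i$ vectors add up to $x$, then one of them has length at least $R/i$. So for $i\le d$,
\[
\abs{J^{*i}(x)}\le i\norm J_1^{i-1}\sup_{\abs y\ge R/i}\abs{J(y)}\lesssim\Ecal(R).
\]
We insert this and the two lemmas into \eqref{eq:rep}, and let first $R$ and then $L$ tend to infinity. For a suitable $K$, the result is $\limsup_{\abs x\to\infty}R^{d-2}\bigl(\abs{G(x)-G_\Sigma(x)}-K\Ecal(R)\bigr)\le0$, which is \eqref{eq:deconv}.
\end{proof}

\subsection{Low frequencies}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
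Since $J$ is even and has a second moment, $R^2(1-\hat J(k/R))\to\frac12k\cdot\Sigma k$ as $R\to\infty$. By \eqref{eq:J} the limit is at least $K_{\rm IR}\abs k^2$, so $\Sigma$ is positive definite. Also, $R^{-2}\abs{\Phi(\hat J(k/R))}\lesssim\abs k^{-2}$ for $\abs k\le R$. By dominated convergence, uniformly in $v$,
\[
R^{d-2}H_{\rm low}(x)=\int_\Rd\chi(k/L)\frac{\Phi(\hat J(k/R))}{R^2}e^{-ik\cdot v}\frac{\mathrm dk}{(2\pi)^d}
\longrightarrow\int_\Rd\frac{2\chi(k/L)}{k\cdot\Sigma k}e^{-ik\cdot v}\frac{\mathrm dk}{(2\pi)^d}.
\]
The limit is $(G_\Sigma*\check\chi_L)(v)$, where $\check\chi_L(y)=L^d\check\chi(Ly)$ and the inverse transform $\check\chi$ of $\chi$ is a Schwartz function with integral $1$. Now $G_\Sigma$ is the sum of a bounded uniformly continuous function and an integrable function supported in $\{\abs y\le\frac12\}$. Hence $G_\Sigma*\check\chi_L\to G_\Sigma$ uniformly on the unit sphere as $L\to\infty$. Since $G_\Sigma(v)=R^{d-2}G_\Sigma(x)$, the lemma follows.
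\end{proof}

\subsection{High frequencies}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
We discard the steps longer than $R$, which makes the integrand smooth, and then integrate by parts $n=d-1$ times.

\smallskip\noindent\emph{Truncation.}
Let $J_R(y)=J(y)\one_{\{\abs y\le R\}}$. The second moment of $J$ gives $\norm{\hat J-\hat J_R}_\infty=o(R^{-2})$, so for large $R\ge L$,
\begin{equation}\label{eq:IRR}
1-\hat J_R(k)\ge\tfrac12K_{\rm IR}\kappa^2\qquad(\abs k\ge1/R).
\end{equation}
The $L^2$ and $L^\infty$ norms of $\hat J$ and $\hat J_R$ are bounded uniformly in $R$. Since $d>8$, it follows that
\begin{equation}\label{eq:L2}
\norm{(\hat J^2+\hat J_R^2)\kappa^{-4}}_2\lesssim1.
\end{equation}
By the mean value theorem, \eqref{eq:Phi} and \eqref{eq:IRR},
\[
\abs{\Phi(\hat J)-\Phi(\hat J_R)}\lesssim(\hat J^2+\hat J_R^2)\kappa^{-4}\abs{\hat J-\hat J_R}\qquad(\abs k\ge1/R).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:L2}, the integral of the right-hand side is $\lesssim\norm{J-J_R}_2\le\Ecal(R)$. It therefore suffices to bound the inverse Fourier transform at $x$ of the smooth function
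\[
f(k)=(1-\chi(Rk/L))\,\Phi(\hat J_R(k)).
\]

\smallskip\noindent\emph{Derivatives of $\hat J_R$.}
Let $\partial$ be the derivative in the direction $v$. Evenness and the second moment give $\abs{\partial\hat J_R}\lesssim\kappa$ and $\abs{\partial^2\hat J_R}\lesssim1$. Put $\theta_j=(j-2)_+/(n-2)$. For $3\le j\le n$, the Hausdorff--Young and H\"older inequalities give
\[
\norm{\partial^j\hat J_R}_{2/\theta_j}\lesssim\bigl\lVert\abs y^jJ_R\bigr\rVert_{2/(2-\theta_j)}
\le\bigl\lVert\abs y^2J_R\bigr\rVert_1^{1-\theta_j}\bigl\lVert\abs y^nJ_R\bigr\rVert_2^{\theta_j}
\lesssim(R^n\Ecal(R))^{\theta_j}.
\]
In terms of $U=\sum_{j=3}^n\abs{\partial^j\hat J_R}^{1/\theta_j}$, we thus have
\begin{equation}\label{eq:U}
\norm U_2\lesssim R^n\Ecal(R),\qquad
\abs{\partial^j\hat J_R}\lesssim\kappa^{2-j}(1+\kappa^{n-2}U)^{\theta_j}\quad(1\le j\le n).
\end{equation}

\smallskip\noindent\emph{Integration by parts.}
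For $0\le s\le n$, the derivative $\partial^s[\Phi(\hat J_R)]$ is a linear combination of products $\Phi^{(i)}(\hat J_R)\prod_{l=1}^i\partial^{j_l}\hat J_R$ with $j_l\ge1$ and $\sum_lj_l=s$. In every such product $\sum_l\theta_{j_l}\le1$. Moreover, the $j$-th derivative of $1-\chi(Rk/L)$ is $\lesssim\kappa^{-j}$, uniformly in $R$ and $L$. So \eqref{eq:Phi}, \eqref{eq:IRR} and \eqref{eq:U} yield
\[
\abs{\partial^sf}\lesssim\hat J_R^2\,\kappa^{-2-s}(1+\kappa^{n-2}U)\,\one_{\{\abs k\ge L/R\}}\qquad(0\le s\le n).
\]
These derivatives are all integrable, so we may integrate by parts $n$ times. By \eqref{eq:L2} and \eqref{eq:U},
\[
\Bigl\lvert\int_\Rd f(k)e^{-ik\cdot x}\dd k\Bigr\rvert
\lesssim\frac1{R^n}\int_{\abs k\ge L/R}\hat J_R^2\bigl(\kappa^{-d-1}+\kappa^{-4}U\bigr)\dd k
\lesssim\frac1{R^n}\Bigl(\frac RL+R^n\Ecal(R)\Bigr).
\]
As $n=d-1$, this is the claimed bound.
\end{proof}

\section{Proof of Proposition~\ref{prop:diagram}}\label{sec:diagram}

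We abbreviate $\omega=\omega_N$ and $M=M_N$. We have $\omega(0)=0$, and by considering the longest $y_i$,
\begin{equation}\label{eq:split}
\omega(y_1+\dots+y_l)\le l^{d-2}\bigl(\omega(y_1)+\dots+\omega(y_l)\bigr).
\end{equation}
In Section~\ref{sec:chain} we bound all diagrams by chains in which two operators alternate. In Section~\ref{sec:cut} we use \eqref{eq:split} to move the weight onto one line of a chain, and then delete that line.

\subsection{Reduction to chains}\label{sec:chain}

To avoid treating $\psi_0$ separately, we replace $\tau$ by a slightly larger line $\sigma$. With $\zeta=\varphi+\tau\cdot(\tau*\tau)$ as before, define
\begin{equation}
\sigma=2\,\zeta*\tau^\circ,\qquad\sigma^\circ=\delta+\sigma,\qquad\rho=\sigma*\sigma^\circ,\qquad B=\sigma\cdot(\sigma*\sigma).
\end{equation}
These are even, and $\tau\le\varphi+2\varphi*\tau\le\sigma\le\rho$.

\begin{lemma}\label{lem:sigma}
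We have $\rho\in\Vcal$, and
\[
\norm\rho_\infty\le C,\qquad\norm B_1\le\norm{\sigma^{*3}}_\infty\le C\triangle,\qquad\omega\sigma\lesssim M.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bubble} we have $\zeta\le4\tau$, and $\norm\zeta_1=1+\tau^{*3}(0)\le2$. Hence $\sigma\le\mu*\tau$, where the measure $\mu=8\delta+2\zeta$ has mass at most $12$. Every claim but the last now follows from Lemma~\ref{lem:base}, \eqref{eq:bubble} and $\norm B_1=\sigma^{*3}(0)$. For the last, $\omega\zeta\le4M$, and by \eqref{eq:split},
\[
\omega\cdot(\zeta*\tau)\lesssim(\omega\zeta)*\tau+\zeta*(\omega\tau)
\le\norm{\omega\varphi}_2\norm\tau_2+M\triangle+2M.
\]
Assumption~\ref{ass}(i) bounds $\norm{\omega\varphi}_2$ uniformly in $N$.
\end{proof}

We regard the segments as operators on non-negative functions $f(a,b)$ of a pair of points, and write $\pair fg$ for the integral of $fg$ over $\R^{2d}$. Let $g\otimes h$ denote convolution with $g$ in the first variable and with $h$ in the second. Let
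\begin{gather*}
D_hf(a,b)=h(a-b)f(a,b),\qquad Xf(a,b)=f(b,a),\\
Yf(a,b)=\iint\sigma^\circ(t-b)\sigma(t-a)\sigma(u-t)\sigma(u-a)f(u,b)\dd t\dd u.
\end{gather*}
For even $g$ and $h$, these four operators are symmetric with respect to $\pair\cdot\cdot$, and they commute with simultaneous translations of $a$ and $b$. The two operators that make up a chain are (see Figure~\ref{fig})
\begin{equation}
P=\sigma\otimes\sigma^\circ,\qquad Q=D_\sigma+D_\sigma X+YX.
\end{equation}
The adjoint of $Q$ is $Q^*=D_\sigma+XD_\sigma+XY$. With $S_x(a,b)=\sigma(a-x)\sigma(b-x)$, the chains are
\begin{equation}
\pi_0(x)=\sigma(x)^2,\qquad\pi_j(x)=\pair{S_0}{Q(PQ)^{j-1}S_x}\quad(j\ge1).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (0,1.3) node[left]{$a$} -- (1.8,1.3);
\draw (0,0) node[left]{$b$} -- (1.8,0);
\draw (0.9,0.18) circle (2pt);
\node at (0.9,-0.6) {$P$};
\draw (4.4,1.3) node[left]{$a$} -- (4.4,0) node[left]{$b$};
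\node at (4.4,-0.6) {$D_\sigma$};
\draw (7,1.3) node[left]{$a$} -- (8.8,1.3) node[right]{$u$} -- (7.9,0.75) -- cycle;
\draw (7.9,0.75) -- (7.9,0) node[left]{$b$};
\node at (7.68,0.6) {$t$};
\draw (8.08,0.35) circle (2pt);
\node at (7.9,-0.6) {$Y$};
\end{tikzpicture}
\caption{The pieces of a chain. Plain lines are $\sigma$, and lines marked with a circle are $\sigma^\circ$.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:chain}
$\abs\Pi\le\sum_{j\ge0}C^{j+1}\pi_j$.
\end{lemma}

\begin{proof}
View $\psi$ as the operator that integrates a function of $(w,u)$ to give a function of $(r,s)$. Each of the three terms in \eqref{eq:psi} begins with $P_\tau=\tau\otimes\tau^\circ$. Using $\tau\le\sigma$ on the other lines of \eqref{eq:psi} and \eqref{eq:psiend}, we read off
\begin{align*}
\psi&\le P_\tau(D_\sigma PD_\sigma X+YX+D_\sigma X)\le P_\tau QPQ+P_\tau Q,\\
\psi_{\rm end}(x;r,s)&\le(P_\tau QS_x)(r,s)+\tau(x-r)\tau(x-s).
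\end{align*}
The integral of the first term of $\psi_0$ against a function $f$ is at most $\pair{S_0}{Qf}$. We merge the second term, $\delta(w)\zeta(u)$, with the two lines that follow it. Its integral against $P_\tau f$ is
\[
\iint\tau(a)(\zeta*\tau^\circ)(b)f(a,b)\dd a\dd b\le\pair{S_0}f,
\]
and its integral against $\tau(x-w)\tau(x-u)$ is at most $\pi_0(x)$. On all remaining lines we use $\tau\le\sigma$. This bounds $\Psi_n$ by a sum of $2^{n+1}$ chains $\pi_j$, each with $j\ge n-1$. Since $2(\varphi*\tau)^2\le\pi_0$, the claim follows from Theorem~\ref{thm:HHLM}(iv).
\end{proof}

The parts of a chain to the left and to the right of a factor $P$ are
\begin{equation}
\alpha_i=Q^*(PQ^*)^{i-1}S_0,\qquad\beta_i=Q(PQ)^{i-1}S_0\qquad(i\ge1),
\end{equation}
up to a translation of $\beta_i$. We view them as measures on $\R^{2d}$, and we let $\alpha_0=\beta_0$ be the unit mass at $(0,0)$. The total mass of a measure $\alpha$ is denoted $\abs\alpha$.

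\begin{lemma}\label{lem:mass}
For all $i\ge0$, we have $\abs{\alpha_i}+\abs{\beta_i}\lesssim(C\triangle)^{i/2}$.
\end{lemma}

\begin{proof}
Since $\pair{S_0}f\le Pf(0,0)$, the two masses are at most $\norm{(PQ)^i1}_\infty$ and $\norm{(PQ^*)^i1}_\infty$. Our operators preserve the class of functions $h(a-b)$ with $h\ge0$ even, and on this class
\[
Xh=h,\qquad Ph=\rho*h,\qquad D_\sigma h=\sigma h,\qquad Yh\le\norm h_\infty\,B*\sigma^\circ.
\]
So $PQ$ and $PQ^*$ both act on it as $T=P(2D_\sigma+Y)$. Lemma~\ref{lem:sigma} gives $\norm B_1\le C\triangle$ and $\rho*\sigma^\circ=\sigma+2\sigma^{*2}+\sigma^{*3}\le C$, whence $Th\le2\rho*(\sigma h)+C\triangle\norm h_\infty$. Applying this twice, we get
\[
T1\le2\,\sigma*\sigma+C\triangle\le C,\qquad T^21\le4\,\rho*B+C\triangle\le C\triangle.
\]
As $T$ is linear and monotone, $\norm{T^i1}_\infty\le C(C\triangle)^{\lfloor i/2\rfloor}$.
\end{proof}

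\subsection{The weighted bound}\label{sec:cut}

Let $\beta^x$ denote the translate of a measure $\beta$ by $(x,x)$. If $\alpha$ and $\beta$ are finite measures joined by a single line $\rho$, then
\begin{equation}\label{eq:oneline}
\pair\alpha{(1\otimes\rho)\beta^x}=\iint\rho(x+b'-b)\,\alpha(\mathrm da,\mathrm db)\,\beta(\mathrm da',\mathrm db')=(\nu*\rho)(x)
\end{equation}
for a measure $\nu$ on $\Rd$ of mass $\abs\alpha\abs\beta$. The same holds with $\rho\otimes1$ in place of $1\otimes\rho$. We shall see that deleting the weighted line always leaves an expression of this kind. All rearrangements below are instances of Tonelli's theorem and are valid for every $x$.

\begin{proof}[Proof of Proposition~\ref{prop:diagram}]
Follow the second coordinate through the chain $\pi_j(x)$. It travels from $0$ to $x$, with one increment in each of the $2j+1$ factors $S_0,Q,P,\dots,Q,S_x$. (For $j=0$ there is the single factor $\sigma(x)^2$.) By \eqref{eq:split}, $\omega(x)\pi_j(x)$ is at most $(2j+1)^{d-2}$ times a sum of $2j+1$ terms, in each of which one factor is multiplied by $\omega$ of its increment.

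\smallskip\noindent
\emph{Case 1: The weighted factor is not $Q$.}
Let $i$ be the number of factors $Q$ to its left. Because $\omega(0)=0$, we have $\omega\sigma^\circ=\omega\sigma\lesssim M$. The term is therefore
\begin{equation}\label{eq:case1}
\pair{\alpha_i}{(\sigma\otimes\omega\sigma)\beta_{j-i}^x}\lesssim M\pair{\alpha_i}{(\rho\otimes1)\beta_{j-i}^x}.
\end{equation}

\smallskip\noindent
\emph{Case 2: The weighted factor is the $i$-th $Q$.}
Call it $Q^\omega$. In $D_\sigma$ the increment is zero, so there is no contribution. In $D_\sigma X$ the increment is $a-b$, and the contribution is $D_{\omega\sigma}X\lesssim MX$. In $YX$ the increment is $(t-b)+(u-t)$, and \eqref{eq:split} puts the weight on $\sigma^\circ(t-b)$ or on $\sigma(u-t)$. We bound the weighted line by a multiple of $M$ and integrate over $t$. In the first case $Y$ becomes $B\otimes\delta$, and in the second it becomes $D_\rho(\sigma\otimes\delta)$. Altogether,
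\[
Q^\omega\lesssim M\bigl[(\delta+B)\otimes\delta+D_\rho(\sigma\otimes\delta)\bigr]X.
\]
Write $\alpha=\alpha_{i-1}$ and $\beta=\beta_{j-i}$. The term to be bounded is $\pair{P\alpha}{Q^\omega P\beta^x}$, except that $P$ is to be read as $\sigma\otimes\sigma$ when it acts on $\alpha_0$ or $\beta_0^x$; this only decreases the expressions below. Using $XP=(\sigma^\circ\otimes\sigma)X$ and convolving consecutive lines, we obtain
\begin{align}
\pair{P\alpha}{Q^\omega P\beta^x}
&\lesssim M\pair\alpha{((\rho+B*\rho)\otimes\rho)X\beta^x}+M\pair{D_\rho P\alpha}{(\rho\otimes\sigma)X\beta^x}\nonumber\\
&\lesssim M\pair{\alpha+D_\rho P\alpha}{(1\otimes\rho)(X\beta)^x}.\label{eq:case2}
\end{align}
Here $\abs{X\beta}=\abs\beta$, and $\abs{D_\rho P\alpha}\le\norm{\rho*\rho}_\infty\abs\alpha\lesssim\abs\alpha$ because $\rho\in L^2$.

\smallskip\noindent
\emph{Summary.}
By \eqref{eq:oneline} and Lemma~\ref{lem:mass}, the right-hand sides of \eqref{eq:case1} and \eqref{eq:case2} have the form $M(\nu*\rho)(x)$, where $\nu$ depends on neither $N$ nor $x$, and $\abs\nu\lesssim(C\triangle)^{j/2}$. Summing over the $2j+1$ terms, and then over $j$ as in Lemma~\ref{lem:chain}, we get $\omega\abs\Pi\le M\,\bar\nu*\rho$ for a measure $\bar\nu$ that is independent of $N$ and has mass
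\[
\abs{\bar\nu}\lesssim\sum_{j\ge0}(2j+1)^{d-1}C^{j+1}(C\triangle)^{j/2}.
\]
Since $C$ is absolute and $\triangle\to0$ as $d\to\infty$, the series converges for every large $d$. By Lemma~\ref{lem:sigma} we have $\rho\in\Vcal$, so $F=\bar\nu*\rho$ belongs to $\Vcal$, as required.
\end{proof}

\end{document}
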